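\documentclass[a4paper, 12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Psc}{\mathcal{P}^{\mathrm{sc}}}
\newcommand{\Pout}{\mathcal{P}^{\mathrm{out}}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}

\begin{document}

\begin{center}
\Large{\textbf{Soliton--particle correspondence between the boundary sine-Gordon model and the hyperbolic $BC_n$ Ruijsenaars--Schneider--van Diejen system}}
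\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We prove that the solitons of the sine-Gordon model on the half-line, with an arbitrary Ghoshal--Zamolodchikov boundary potential, are the particles of a hyperbolic $BC_n$ Ruijsenaars--Schneider--van Diejen system. Every point of the particle phase space yields an explicit finite-energy field, whose value at the wall is an elementary function of the particle positions. The correspondence respects the time evolution, the energy and the symplectic form. It matches the scattering trajectories bijectively with the pure multi-kink solutions, and it gives the factorized scattering maps of both systems. Conversely, an analytic boundary potential that reflects a single fast kink elastically must be of Ghoshal--Zamolodchikov type.
\end{abstract}
\newpage

\section{Introduction}

The relativistic deformations of the Calogero--Moser--Sutherland systems were discovered in a search for a particle description of solitons \cite{RS}. At one value of the coupling, the hyperbolic model of type $A$ reproduces the multi-soliton solutions of the sine-Gordon equation on the line, together with their energy and symplectic structure \cite{RS, R88, R94, BB}. Both sides of this correspondence have versions with a wall. On the particle side they are the $BC_n$ Ruijsenaars--Schneider--van Diejen (RSvD) models \cite{vD}. On the field side, Ghoshal and Zamolodchikov \cite{GZ}, extending the work of Sklyanin \cite{Skl}, found a two-parameter family of integrable boundary conditions (see also \cite{Mac}). The corresponding soliton solutions were obtained by the method of images in \cite{SSW, ZCZ}.

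It has long been expected that these two extensions are related. Kapustin and Skorik \cite{KS} compared the non-relativistic limit of the quantum Dirichlet problem with a Sutherland model of type $BC$. Pusztai \cite{P13} pointed out that a link between boundary field theories and particle systems beyond type $A$ was still missing, and took this as the motivation for his scattering theory of the $BC_n$ Sutherland and rational RSvD models. Much has since been learned about the particle side, including Lax matrices, duality and scattering for hyperbolic RSvD models \cite{PG, P18, Ch, CR}. To our knowledge, however, a correspondence has been available only for the few boundary conditions that express a reflection symmetry of the field on the line, where one can fold the system of type $A$. For a general boundary condition the image solitons carry rapidity-dependent phases, and folding fails. In this paper we construct the correspondence for all values of the two boundary parameters.

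The field theory is the boundary value problem
\be
 \varphi_{tt}-\varphi_{xx}+\sin\varphi=0 \quad (x>0),
 \qquad \varphi_x(t,0)=\cB'(\varphi(t,0)).
\label{SG}
\ee
Its conserved energy and symplectic form are
\be
 E=\int_0^\infty\Big(\frac{\varphi_t^2+\varphi_x^2}{2}+1-\cos\varphi\Big)\dd x+\cB(\varphi(t,0)),
 \qquad
 \Omega^F=\int_0^\infty \dd\varphi\wedge\dd\varphi_t\;\dd x.
\ee
The Ghoshal--Zamolodchikov potentials are the real linear combinations of $\cos(\varphi/2)$ and $\sin(\varphi/2)$. After a shift of $\varphi$ by $2\pi$ if necessary, each of them can be written as
\be
 \cB(\varphi)=-4\re\big(\cosh(\zeta+\ri\eta)\,e^{-\ri\varphi/2}\big),
 \qquad \zeta\geq0,\quad |\eta|\leq\pi/2.
\label{GZ}
\ee
To define the particle system, for $1\leq a\leq n$ put
\be
 z_a(q)=(-1)^n\,\frac{\cosh(q_a+\ri\eta)+\ri\sinh\zeta}{\cosh q_a}
 \prod_{b\neq a}\frac{\sinh q_a+\sinh q_b}{\sinh q_a-\sinh q_b}.
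\label{z}
\ee
The phase space is
\be
 \cP=\{(q,p)\in\bR^{2n}\,|\,q_1>\ldots>q_n,\ \ z_1(q)\cdots z_n(q)\neq0\},
\ee
and the symplectic form and the Hamiltonian are
\be
 \Omega^P=\sum_{a=1}^n\dd q_a\wedge\dd p_a,
 \qquad H=\sum_{a=1}^n|z_a(q)|\cosh p_a.
\label{H}
\ee
This is a real form of van Diejen's hyperbolic Hamiltonian with three couplings. Indeed,
\be
 |z_a|^2=\Big(1+\frac{\sin^2\nu}{\sinh^2\lambda_a}\Big)
 \Big(1-\frac{\sin^2\kappa}{\cosh^2\lambda_a}\Big)
 \prod_{b\neq a}\prod_\pm\Big(1+\frac{\sin^2\mu}{\sinh^2(\lambda_a\pm\lambda_b)}\Big),
\ee
where $2\lambda_a=q_a+\ri\pi/2$ and
\be
 \mu=\frac{\pi}{2},\qquad \nu=\frac{\eta+\ri\zeta}{2},\qquad \kappa=\frac{\eta-\ri\zeta}{2}.
\ee

Our main result is theorem \ref{T_corr} in section \ref{S_corr}. It assigns to every point of $\cP$ a solution of \eqref{SG}, \eqref{GZ} such that
\be
 \varphi(t,0)=\varphi_0+8\sum_{a=1}^n\arctan e^{q_a(t)},
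 \qquad E=E_0+8H,\qquad \Omega^F=8\,\Omega^P.
\label{main}
\ee
Here $q(t)$ is the RSvD trajectory, while $\varphi_0$ and $E_0$ are the boundary value and the energy of the ground state. Section \ref{S_prel} collects the facts we need about the field equation, and section \ref{S_part} solves the particle system by means of a Lax matrix. Section \ref{S_scat} is devoted to scattering. Theorem \ref{T_scat} identifies the scattering trajectories with the pure multi-kink solutions and gives both scattering maps. Theorem \ref{T_rigid} shows that elastic reflection of one fast kink already forces the form \eqref{GZ}. Some open questions are listed in section \ref{S_disc}.

\section{Preliminaries}
\label{S_prel}

Throughout the paper we use the abbreviations
\be
 \alpha=\sinh\zeta,\quad \beta=\cos\eta\geq0,\quad \omega=e^{\ri\eta},\quad
 c(k)=\frac{k+k^{-1}}{2},\quad s(k)=\frac{k-k^{-1}}{2}.
\ee

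\subsection{Reflectionless solutions}
We recall the polynomial construction of multi-solitons (see e.g.\ \cite{Date}), in a form that allows complex and multiple eigenvalues. Let $\chi_0$ be a real monic polynomial of degree $N$ with all zeros in the half-plane $\re k>0$. Let $R$ be holomorphic in this half-plane and congruent to a real polynomial modulo $\chi_0$. For $\sigma=\pm$ and $(t,x)\in\bR^2$, we say that a Laurent polynomial $f$ is \emph{of type $\sigma$} if
\be
 f(k)\equiv\ri\sigma R(k)\,e^{ts(k)-xc(k)}f(-k)\pmod{\chi_0}.
\label{type}
\ee
Multiplication by $k^{\pm1}$ reverses the type, and so does complex conjugation $f\mapsto\bar f$ of the coefficients.

\begin{LEMMA}
\label{L_BA}
No non-zero polynomial of degree less than $N$ is of type $\sigma$. Hence there is a unique polynomial $f_\sigma=k^N+A_\sigma k^{N-1}+\ldots$ of type $\sigma$. The formula
\be
 f_\sigma(0)=\chi_0(0)\,e^{\ri\sigma\phi/2}
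\label{phi}
\ee
defines a real analytic solution $\phi\colon\bR^2\to\bR$ of the sine-Gordon equation that decays exponentially as $x\to\infty$. With $\tilde A_\sigma=f_\sigma'(0)/f_\sigma(0)$ we have
\be
 \ri(\phi_x-\phi_t)=A_+-A_-,\qquad \ri(\phi_x+\phi_t)=\tilde A_--\tilde A_+.
\label{AA}
\ee
\end{LEMMA}

\begin{proof}
If $f$ is of type $\sigma$, the even polynomial $f(k)\bar f(-k)+f(-k)\bar f(k)$ is divisible by $\chi_0(k)$, and hence by $\chi_0(k)\chi_0(-k)$. On the imaginary axis it equals $|f(k)|^2+|f(-k)|^2$. So $\deg f<N$ forces $f=0$. For $f=f_+$ the polynomial equals $2\chi_0(k)\chi_0(-k)$, whence $|f_+(0)|=|\chi_0(0)|$. Since $f_-=\bar f_+$, formula \eqref{phi} defines a real function. As $x\to\infty$, the linear system \eqref{type} tends exponentially fast to the one with $R=0$. Thus $f_\sigma\to\chi_0$, and we choose the branch with $\phi\to0$.

Next, we have
\be
\begin{split}
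 2(\partial_x-\partial_t)f_\sigma+k(f_\sigma-f_{-\sigma})-(A_\sigma-A_{-\sigma})f_\sigma&=0,\\
 2(\partial_x+\partial_t)f_\sigma+k^{-1}(f_\sigma-e^{\ri\sigma\phi}f_{-\sigma})&=0,
\end{split}
\ee
because the left-hand sides are polynomials of type $\sigma$ and of degree less than $N$. Their values at $k=0$ give \eqref{AA}. The coefficient of $k^{N-1}$ in the second line gives $2(\partial_x+\partial_t)A_\sigma=e^{\ri\sigma\phi}-1$. Therefore $\phi_{xx}-\phi_{tt}=\sin\phi$.
\end{proof}

If $\chi_0$ and $R$ depend analytically on parameters, so does $\phi$. The decay in $x$ is locally uniform, also for small complex perturbations of the parameters. Hence the integrals defining $E$ and $\Omega^F$ are analytic in the parameters.

If the zeros $k_l$ of $\chi_0$ are simple and positive, Cramer's rule and the Vandermonde determinant turn \eqref{phi} into Hirota's formula \cite{Hir}:
\be
\begin{split}
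 \phi&=4\arg\tau,\qquad
 \tau=\sum_{I}\ \prod_{l\in I}\ri Y_l\prod_{\substack{l,m\in I\\ l<m}}\Big(\frac{k_l-k_m}{k_l+k_m}\Big)^2,\\
 Y_l&=R(k_l)\,e^{ts(k_l)-xc(k_l)}\prod_{m\neq l}\frac{k_m+k_l}{k_m-k_l},
\end{split}
\label{Hirota}
\ee
where $I$ runs over all subsets of the index set.

\subsection{Pure multi-kink solutions on the half-line}
In this subsection $\cB$ is an arbitrary smooth function. By a \emph{profile} we mean a function
\be
 \Phi(t,x)=2\pi j+4\arctan(we^{-x})+\sum_{a=1}^n4\arctan\big(\gamma_ae^{|t|\sinh\theta_a-x\cosh\theta_a}\big),
\label{profile}
\ee
where $j\in\mathbb{Z}$, $w\in\bR$, $\gamma_a\in\bR\setminus\{0\}$ and $\theta_1>\ldots>\theta_n>0$. The signs of the $\gamma_a$ distinguish kinks from antikinks; we call both kinks. As $|t|\to\infty$, the profile tends locally to a static field $\psi(x)$. We require that $\psi$ satisfy the boundary condition and be \emph{stable}, in the sense that
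\be
 \int_0^\infty(u_x^2+u^2\cos\psi)\,\dd x+\cB''(\psi(0))\,u(0)^2
\label{stab}
\ee
is coercive on $H^1(0,\infty)$. Let $\|u(t)\|$ denote the $H^1\times L^2$ norm of $(u,u_t)$ on the half-line. A smooth solution $\varphi$ of \eqref{SG} is \emph{pure} as $t\to\pm\infty$, with profile $\Phi$, if $\|\varphi(t)-\Phi(t)\|$ decays faster than every power of $|t|$ in that limit.

For the potential \eqref{GZ}, the ground state is
\be
 \psi_0=4\arctan(w_0e^{-x}),\qquad w_0=\tan(\eta/2)\tanh(\zeta/2),\qquad \varphi_0=\psi_0(0).
\ee
From $(\beta+\cosh\zeta)e^{\ri\varphi_0/2}=1+\cosh(\zeta+\ri\eta)$ one checks that $\psi_0$ satisfies the boundary condition and has energy $E_0=4(1-\beta-\cosh\zeta)$. It is stable, since in this case \eqref{stab} equals
\be
 \int_0^\infty\big(u_x+u\cos(\psi_0/2)\big)^2\dd x+(\beta+\cosh\zeta)\,u(0)^2.
\ee

The next lemma adapts the energy method for the uniqueness of multi-kinks (cf.\ \cite{CJ}) to the half-line.

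\begin{LEMMA}
\label{L_unique}
Let $\varphi$ be pure as $t\to\infty$. Let $\tilde\varphi$ be a solution of the form \eqref{Hirota}, shifted by a multiple of $2\pi$, that converges to the same profile. Put $r(t)=\tilde\varphi_x(t,0)-\cB'(\tilde\varphi(t,0))$. If $|r|+|\dot r|=O(e^{-\varkappa t})$ with $\varkappa>0$, then $\|\varphi(t)-\tilde\varphi(t)\|=O(te^{-\varkappa t})$. If $r=0$, then $\varphi=\tilde\varphi$. The same holds for $t\to-\infty$.
\end{LEMMA}

\begin{proof}
The difference $u=\varphi-\tilde\varphi$ solves $u_{tt}-u_{xx}+Vu=0$, where $\sup_x|V-\cos\Phi|$ decays faster than every power. Choose a smooth function $\vartheta$ with $\sup|\vartheta|<1$ that vanishes near $0$, equals $\tanh\theta_a$ near $\tanh\theta_a$ for each $a$, and is eventually constant. Define
\be
\begin{split}
 I(t)={}&\half\int_0^\infty\big(u_t^2+u_x^2+u^2\cos\Phi+2\vartheta(x/t)u_tu_x\big)\dd x\\
 &+\big[\cB(\tilde\varphi+u)-\cB(\tilde\varphi)-\cB'(\tilde\varphi)u-ru\big]_{x=0}.
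\end{split}
\ee
The boundary terms containing $u_t$ cancel in $\dot I$. Moreover, $(\partial_t+\vartheta\partial_x)\cos\Phi$ and $\tilde\varphi_t(t,0)$ are exponentially small. Hence
\be
 |\dot I|\lesssim t^{-1}\|u\|^2+|\dot r|\,\|u\|.
\ee

Let $\Phi_a$ be the $a$th kink in \eqref{profile}, and put $Z_a=\gamma_a\partial\Phi_a/\partial\gamma_a$ and $Z_a'=\partial\Phi_a/\partial\theta_a$. Both solve the equation linearized at $\Phi_a$. For either of them, the pairing $\ell_Z=\int_0^\infty(uZ_t-u_tZ)\dd x$ tends to zero and satisfies $|\dot\ell_Z|\lesssim t^{-3}\|u\|+|r|$. The functional $\ell_a=\ell_{Z_a'}-t\ell_{Z_a}/\cosh\theta_a$ has a time-independent kernel function in the frame moving with the kink, and it does not vanish on $Z_a$.

On the whole line, the quadratic form of the $a$th kink is
\be
 \int\big((u_t+u_x\tanh\theta_a)^2+u_x^2/\cosh^2\theta_a+u^2\cos\Phi_a\big)\dd x.
\ee
It is non-negative and coercive modulo its null space, which is spanned by $(Z_a,\partial_tZ_a)$. Near the wall we have the coercivity of \eqref{stab}. A partition of unity at scale $t$ therefore gives, for large $t$,
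\be
 \|u\|^2\lesssim |I|+\sum_a\ell_a^2+r^2.
\ee
Set $Y(t)=\int_t^\infty\|u(t')\|^2\dd t'/t'$. Integrating the previous estimates from infinity and using the Cauchy--Schwarz inequality, we find
\be
 -t\dot Y=\|u\|^2\leq KY+K't^2e^{-2\varkappa t},
\ee
with $K'=0$ if $r=0$. Since $t^KY\to0$, integration gives $Y\lesssim K'te^{-2\varkappa t}$. Both claims follow, the second by uniqueness for the initial-boundary value problem.
\end{proof}

\section{The particle system}
\label{S_part}

\subsection{The Lax matrix}
The indices $l,m$ run from $1$ to $2n$, and we set $\bar a=a+n$ and $\bar{\bar a}=a$. Let $C$ be the matrix with entries $C_{lm}=\delta_{\bar l,m}$. For $(q,p)\in\cP$ define $X=\diag(\xi_1,\ldots,\xi_{2n})$ and $v\in\bC^{2n}$ by
\be
 \xi_a=e^{q_a},\qquad \xi_{\bar a}=-e^{-q_a},\qquad
 v_a=|z_a|^{1/2}e^{p_a/2},\qquad v_{\bar a}=z_a/v_a.
\ee
With $z_{\bar a}=\overline{z_a}$ we have $\overline{v_m}v_{\bar m}=z_m$ for all $m$. The Lax matrix is
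\be
 L_{lm}=2\,\frac{v_l\overline{v_m}\,\xi_m+(\beta\xi_m+\ri\alpha)C_{lm}}{\xi_l+\xi_m}.
\label{L}
\ee
It is analytic on $\cP$: the apparent pole at $q_a=0$ cancels, since there $z_a=-\beta-\ri\alpha$. Clearly $\tr L=2H$. The shape of $L$, a Cauchy matrix with an anti-diagonal correction, is modelled on \cite{P12, PG}. The algebraic relations below are in the spirit of \cite{Ch, CR}.

\begin{LEMMA}
\label{L_Lax}
With $\omega_n=(-1)^n\omega$ we have
\begin{gather}
 XCX=-C,\qquad XL-L^*X=2\ri\alpha C,
\label{relX}\\
 L+L^*=2\beta C+2vv^*,\qquad LCv=\omega_nv,\qquad L^*CL=C.
\label{relL}
\end{gather}
\end{LEMMA}

\begin{proof}
By continuity we may assume that all $q_a\neq0$. The first three relations are immediate. Comparing residues and the values at infinity, we get
\be
 (-1)^n\frac{\omega\xi^2-2\ri\alpha\xi+\bar\omega}{\xi^2-1}\prod_m\frac{\xi-\xi_m}{\xi+\xi_m}
 =\omega_n-2\frac{\ri\alpha\xi-\beta}{\xi^2-1}-\sum_m\frac{2\xi_mz_m}{\xi+\xi_m}.
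\label{pf}
\ee
At $\xi=\xi_l$ this is the $l$th component of $LCv=\omega_nv$, divided by $v_l$. At $\xi=0$ it gives $v^*Cv=\re\omega_n-\beta$. Consequently $L^*Cv=\bar\omega_nv$.

Put $\Gamma=LCL^*-C$ and $\Gamma'=L^*CL-C$. Then
\be
 \Gamma-\Gamma'=LC(L+L^*)-(L+L^*)CL=0,
\ee
while \eqref{relX} gives $X\Gamma X=-\Gamma'$. Thus $(1+\xi_l\xi_m)\Gamma_{lm}=0$, so $\Gamma C$ is diagonal. Since $\Gamma Cv=0$ and $v$ has no zero component, $\Gamma=0$.
\end{proof}

In terms of $\Sigma=CX$, the relations imply
\be
 \Sigma^2=-1,\qquad \Sigma^*C\Sigma=-C,\qquad
 \Sigma L-L^{-1}\Sigma=L\Sigma-\Sigma L^{-1}=2\ri\alpha.
\label{Sigma}
\ee
In particular, $\Sigma$ commutes with $L+L^{-1}$. The next lemma is responsible for the finite energy of our fields. Its proof is inspired by the Lyapunov equation arguments of \cite{MPT}.

\begin{LEMMA}
\label{L_spec}
At every point of $\cP$, all eigenvalues of $L$ have positive real part.
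\end{LEMMA}

\begin{proof}
Suppose $Lh=kh$ with $h\neq0$ and $\re k\leq0$. By \eqref{relL},
\be
 |h|^2\re k=\beta h^*Ch+|v^*h|^2.
\label{Lyap}
\ee
We claim that $\beta h^*Ch=0$. For $|k|\neq1$ this follows from $L^*CL=C$. For $k=-1$ and $\alpha\neq0$ it follows from \eqref{relX}. In the remaining cases, \eqref{Sigma} shows that $\cN=\ker(L-k)+\ker(L-k^{-1})$ is invariant under $\Sigma$. The two summands either coincide or are $C$-orthogonal, and by \eqref{Lyap} the form $\beta C$ is non-positive on each. As $\Sigma$ reverses its sign, the form vanishes on $\cN$. This proves the claim, and hence $\re k=0$ and $v^*h=0$.

Let $\cU$ be the largest $L$-invariant subspace of $v^\perp$. For $h\in\cU$ we have
\be
 v^*Ch=\omega_nv^*L^{-1}h=0,\qquad L^{-1}Ch=2\beta h-CLh.
\ee
So $\cU+C\cU$ is an $L$-invariant subspace of $v^\perp$, and therefore $C\cU=\cU$. It follows that $L^*\cU=\cU$, and that $C$ commutes with $L-L^{-1}$ on $\cU$. By the first paragraph, the restriction of $L$ to $\cU^\perp$ has no imaginary eigenvalue. Thus $\cU$ contains the sum $\cW$ of all generalized eigenspaces with imaginary eigenvalues. Now $\cW$ is the spectral subspace of $(L+L^{-1})^2$ belonging to $(-\infty,0]$, so it is invariant under $\Sigma$, $C$ and $X=C\Sigma$. But $X$ has simple spectrum, and $v$ has no zero component. Hence $\cW=0$.
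\end{proof}

\subsection{The dynamics}
Fix a point of $\cP$, keep $L$ and $v$ at their initial values, and define
\be
 X(t)=e^{tD^*/2}Xe^{tD/2},\qquad D=(L-L^{-1})/2.
\label{Xt}
\ee
Since $e^{tD/2}$ commutes with $L$ and preserves the form $C$, the Hermitian matrix $X(t)$ satisfies \eqref{relX}. So its eigenvalues can be written as $e^{q_a(t)}$ and $-e^{-q_a(t)}$, with $q_1(t)\geq\ldots\geq q_n(t)$.

\begin{LEMMA}
\label{L_flow}
Outside a discrete set of times, a unitary matrix commuting with $C$ brings $(X(t),L,v)$ to the triple associated with a point $(q(t),p(t))\in\cP$. The curve $(q(t),p(t))$ solves Hamilton's equations for $H$.
\end{LEMMA}

\begin{proof}
By analyticity, outside a discrete set of times $X(t)$ has simple spectrum, $v$ is cyclic for $X(t)$, and $q_a(t)+q_b(t)\neq0$ for $a\neq b$. By continuity in $t$ and in the initial point we may also assume $q_a(t)\neq0$. Choose an orthonormal eigenbasis with $e_{\bar a}=Ce_a$ and $v_a>0$. In this basis the relations force the form \eqref{L}. The equation $LCv=\omega_nv$ becomes a Cauchy linear system for the products $\overline{v_m}v_{\bar m}$, and by \eqref{pf} its unique solution is $z_m(q(t))$. This proves the first claim.

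It suffices to verify the equations of motion at $t=0$. From \eqref{L} and $L^{-1}=CL^*C$ we obtain
\be
 \dot X_{lm}=\frac{\xi_l\xi_m}{\xi_l+\xi_m}\big(v_l\overline{v_m}-v_{\bar l}\overline{v_{\bar m}}\big)+C_{lm}\cdot(\text{a function of }q).
\ee
The diagonal entries give $\dot q_a=|z_a|\sinh p_a$, as required. For $\rho_l=|v_l|^2$, first order perturbation theory gives
\be
 \dot\rho_l=2\re\sum_{m\neq l}\frac{\overline{v_l}\dot X_{lm}v_m}{\xi_l-\xi_m}
 =\sum_{m\neq l,\bar l}\frac{2\xi_l\xi_m}{\xi_l^2-\xi_m^2}\,\rho_l\rho_m+(\text{a function of }q).
\label{rhodot}
\ee
On the other hand, $\rho_a=|z_a|e^{p_a}$ and $\rho_{\bar a}=|z_a|e^{-p_a}$, and the pair factor in $|z_a|$ is $|\coth\frac{q_a-q_b}{2}\tanh\frac{q_a+q_b}{2}|$. Differentiating along the Hamiltonian flow, we again obtain the right-hand side of \eqref{rhodot}, possibly with another function of $q$. Let $\Theta_l(q)$ be the difference of the two functions. Both flows have the same $\dot q$ and preserve the identity $\rho_a\rho_{\bar a}=|z_a(q)|^2$. Hence $e^{-p_a}\Theta_a+e^{p_a}\Theta_{\bar a}=0$ for all $p_a$, and so $\Theta=0$.
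\end{proof}

Thus \eqref{Xt} continues the Hamiltonian flow through the times at which it leaves $\cP$. The same phenomenon occurs in the soliton--antisoliton sector on the line \cite{R94}. By a \emph{trajectory} we mean such a continued solution, with an arbitrary origin of time.

When the $|q_a|$ are large and far apart, $H-\sum_a\cosh p_a$ and its derivatives are exponentially small. So the usual contraction argument of short-range scattering theory applies. For $\theta_1>\ldots>\theta_n>0$ and non-zero reals $u_a^\pm$, there is exactly one solution near $t=\pm\infty$ which, after relabelling the particles, satisfies
\be
 2\sinh q_a=u_a^\pm e^{|t|\sinh\theta_a}\big(1+O(e^{-\epsilon|t|})\big),\qquad
 p_a=\pm\theta_a\sgn u_a^\pm+O(e^{-\epsilon|t|})
\label{free}
\ee
for some $\epsilon>0$. The estimates can be differentiated with respect to the data, whence
\be
 \Omega^P=\pm\sum_a\dd\ln|u_a^\pm|\wedge\dd\theta_a.
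\label{OmP}
\ee
Along such a solution $L$ becomes triangular, once the basis is ordered by $|\xi_l|$. Its conserved eigenvalues are therefore $e^{\pm\theta_a}$.

Let $\Psc$ be the set of points where the spectrum of $L$ is simple, positive and does not contain $e^\zeta$. Let $\Pout\subset\Psc$ be the open set swept out at large positive times by the solutions \eqref{free} with all $\theta_a\neq\zeta$. For $|\eta|<\pi/2$, the components of $\cP$ are products of $\bR^n$ with convex cones, determined by the signs of the $q_a+q_b$. So $\Pout$ meets every component. We shall use the following consequence.

\medskip\noindent
\emph{Continuation principle.} An identity between real analytic objects on $\cP$, which depend continuously on $\eta$, holds on $\cP$ as soon as it holds on $\Pout$ for all $|\eta|<\pi/2$.

\medskip
For instance, the characteristic polynomial $\chi(k)=\det(k-L)$ is real and satisfies $\chi(k)=k^{2n}\chi(1/k)$ on all of $\cP$. In particular, $\chi(0)=1$.

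\subsection{The dual variables}
Take a point of $\Psc$. Write the eigenvalues of $L$ as $k_a=e^{\theta_a}$ and $k_{\bar a}=e^{-\theta_a}$ with $\theta_1>\ldots>\theta_n>0$, and put $c_l=c(k_l)$, $s_l=s(k_l)$. Choose a matrix $g$ with $g^*Cg=C$ and $Lg=g\Lambda$, where $\Lambda=\diag(k_l)$. Define
\be
 M=g^*g,\qquad F=g^*v,\qquad \hat X=g^*Xg.
\ee
Then $M^{-1}=CMC$, and \eqref{relX}, \eqref{relL} become
\be
 M_{lm}=\frac{2F_l\overline{F_m}}{k_l+k_m}+\frac{\beta}{c_l}C_{lm},\qquad
 \hat X_{lm}=d_l\delta_{lm}-\frac{\ri\alpha}{s_l}C_{lm},\qquad
 d_ld_{\bar l}=\frac{\alpha^2}{s_l^2}-1.
\label{dual}
\ee
The $d_l$ are real, and $F_l\neq0$ because $M$ is positive definite. The flow \eqref{Xt} multiplies $d_l$ by $e^{ts_l}$.

The relation $LCv=\omega_nv$ reads $M\Lambda CF=\omega_nF$. This is again a Cauchy system, now for $\hat z_m=\overline{F_m}F_{\bar m}$. It is solved by the partial fraction expansion
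\be
 (-1)^n\frac{\omega k^2-\bar\omega}{k^2+1}\,\frac{\chi(k)}{\chi(-k)}
 =\omega_n-\frac{2\beta}{k^2+1}-\sum_m\frac{2k_m\hat z_m}{k+k_m},
\ee
which gives
\be
 \hat z_l=(-1)^n\frac{(\omega k_l^2-\bar\omega)\,\chi(-k_l)}{4k_l^2c_l\,\chi'(k_l)}.
\label{zhat}
\ee
Finally, introduce the real quantities
\be
 \mu_l=k_ld_l|F_{\bar l}|^2,\qquad T_l=2k_lc_ls_l\mu_l\frac{\chi'(k_l)}{\chi(-k_l)}.
\label{T}
\ee

\begin{LEMMA}
\label{L_asym}
Every trajectory through $\Psc$ has the asymptotics \eqref{free} at both ends, with
\be
 u_a^+=\mu_a\prod_{b<a}\tanh^2\frac{\theta_a-\theta_b}{2},\qquad
 u_a^-=\mu_{\bar a}\prod_{b<a}\tanh^2\frac{\theta_a-\theta_b}{2}.
\label{upm}
\ee
\end{LEMMA}

\begin{proof}
We follow the method of \cite[Theorem A2]{R88} and \cite{P13}. The matrix $X(t)$ is similar to $CMC\hat X(t)$. For $a\leq n$, the $a$th elementary symmetric function of its eigenvalues is a finite sum of exponentials. As $t\to\infty$, the dominant term is $\prod_{b\leq a}d_be^{ts_b}$ times the $a$th leading principal minor of $CMC$. This minor is a Cauchy determinant, and the term equals $\prod_{b\leq a}u_b^+e^{ts_b}\neq0$. Together with the symmetry $\xi\mapsto-1/\xi$ of the spectrum, this shows that the $n$ large eigenvalues are $u_a^+e^{ts_a}(1+O(e^{-\epsilon t}))$. The estimate holds in a complex strip, so it may be differentiated. Then $\dot q_a=|z_a|\sinh p_a$ gives the momenta. For $t\to-\infty$, interchange $a$ and $\bar a$.
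\end{proof}

The next lemma connects the particles with the field. For signs $\eps,\delta$ let
\be
 Q_{\eps\delta}(k)=(k-e^{-\ri\eps\eta})(k-e^{-\delta\zeta}).
\ee

\begin{LEMMA}
\label{L_poly}
For each $\eps,\delta=\pm$ there is a polynomial $P_{\eps\delta}(s)=s^n+b_{\eps\delta}s^{n-1}+\ldots$ such that $W_{\eps\delta}(k)=(2k)^nQ_{\eps\delta}(k)P_{\eps\delta}(s(k))$ satisfies
\be
 (c_l+\beta)(c_l+\cosh\zeta)\,W_{\eps\delta}(k_l)=\ri\eps\delta\,T_l\,W_{\eps\delta}(-k_l)
\label{Wcond}
\ee
for all $l$. Moreover,
\be
 \sum_{\eps,\delta}\eps\delta\,b_{\eps\delta}=4\ri\tr\big(X(1+X^2)^{-1}D\big).
\label{trace}
\ee
The same holds with $X$ replaced by $X(t)$ and $T_l$ by $e^{ts_l}T_l$.
\end{LEMMA}

\begin{proof}
Fix $\eps$ and $\delta$. To a polynomial $P$ associate the vector $h=h[P]$ with components
\be
 h_{\bar l}=\frac{F_l\,c_l\,k_l^n\,P(s_l)}{(k_l-\eps\omega)\,\chi(-k_l)}.
\label{h}
\ee
Suppose first that $\deg P<n$. Then $f(k)=\half(\eps k-\bar\omega)k^{n-1}P(s(k))$ is a polynomial of degree less than $2n$, and \eqref{zhat} gives $2\overline{F_m}h_m=-f(-k_m)/\chi'(k_m)$. By Lagrange interpolation,
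\be
 (Mh)_l=\frac{F_lf(k_l)}{\chi(-k_l)}+\frac{\beta}{c_l}h_{\bar l}=\eps h_{\bar l},
\ee
where we used $2k(c-\eps\beta)=(k-\eps\omega)(k-\eps\bar\omega)$. Thus $P\mapsto gh[P]$ maps the polynomials of degree less than $n$ bijectively onto $\ker(C-\eps)$.

As $X$ is Hermitian, we can form
\be
 \Pi_{\eps\delta}=(1+\ri\eps\delta X)^{-1}(\eps C+\ri\eps\delta X).
\ee
This matrix is the identity on $\ker(C-\eps)$, and its kernel is $\ker(\Sigma-\ri\delta)$. Both spaces have dimension $n$, the second because $\tr\Sigma=0$. So $\Pi_{\eps\delta}$ is a projection, and there is a unique monic $P=P_{\eps\delta}$ of degree $n$ with $gh[P]\in\ker(\Sigma-\ri\delta)$.

The latter condition reads $\hat Xh=\ri\delta Ch$, that is, $s_ld_lh_l=\ri\delta(s_l+\delta\alpha)h_{\bar l}$. Insert \eqref{h}, write $F_{\bar l}/F_l=|F_{\bar l}|^2/\overline{\hat z_l}$, and use
\be
 (k+\eps\omega)(k-\eps\bar\omega)=2k(s+\ri\eps\sin\eta).
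\ee
The result is
\be
 (s_l+\delta\alpha)(s_l+\ri\eps\sin\eta)P(s_l)=\ri\eps\delta(-1)^nT_lP(-s_l).
\ee
This gives \eqref{Wcond}, in view of the identity
\be
 (s+\delta\alpha)(s+\ri\eps\sin\eta)\,Q_{\eps\delta}(-k)=(c+\beta)(c+\cosh\zeta)\,Q_{\eps\delta}(k).
\ee

Finally, $Dgh[P]=gh[-sP]$. Hence $\Pi_{\eps\delta}D$ acts on $\ker(C-\eps)$ as multiplication by $-s$ modulo $P_{\eps\delta}$, and so $b_{\eps\delta}=\tr(\Pi_{\eps\delta}D)$. Since $\sum\eps\delta\,\Pi_{\eps\delta}=4\ri X(1+X^2)^{-1}$, we obtain \eqref{trace}. The only property of $X$ that we used, besides being Hermitian, is \eqref{relX}. So the argument applies to $X(t)$ as well.
\end{proof}

\section{The soliton--particle correspondence}
\label{S_corr}

From now until theorem \ref{T_rigid}, $\cB$ is the potential \eqref{GZ}. For $(q,p)\in\cP$ put $\chi_0(k)=(k-1)\chi(k)$ and
\be
 R(k)=\frac{(k^4-1)\dfrac{\chi(k)}{\chi(-k)}\,v^*CX(k-L)^{-1}Cv-(-1)^n\ri\alpha(\omega k^2-\bar\omega)}
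 {2\,(c(k)+\beta)\,(c(k)+\cosh\zeta)}.
\label{R}
\ee
By lemma \ref{L_spec}, $R$ is holomorphic for $\re k>0$ and analytic in $(q,p)$.

On $\Psc$ we have $Cv=gCF$. So the residue of $v^*CX(k-L)^{-1}Cv$ at $k_l$ is $d_l|F_{\bar l}|^2+\ri\alpha\hat z_l/s_l$. By \eqref{zhat}, its second term cancels against the last term in the numerator of \eqref{R}. Thus
\be
 R(k_l)=\frac{T_l}{(c_l+\beta)(c_l+\cosh\zeta)},\qquad R(1)=(-1)^nw_0.
\label{Rval}
\ee
These values are real. By the continuation principle, the remainder of $R$ modulo $\chi_0$ is a real polynomial at every point of $\cP$. Hence lemma \ref{L_BA} applies with $N=2n+1$, and we may define
\be
 \varphi=2\pi n+\phi.
\label{field}
\ee

\begin{THEOREM}
\label{T_corr}
Let $\zeta\geq0$, $|\eta|\leq\pi/2$ and $n\geq1$. For every $(q,p)\in\cP$, the field \eqref{field} is a real analytic, finite-energy solution of the boundary problem \eqref{SG}, \eqref{GZ}. If $q(t)$ is the trajectory starting at $(q,p)$, then for all $t\in\bR$
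\be
 \varphi(t,0)=\varphi_0+8\sum_{a=1}^n\arctan e^{q_a(t)}.
\label{bv}
\ee
The map $(q,p)\mapsto\varphi$ intertwines the two time evolutions, and it satisfies
\be
 E=E_0+8H,\qquad \Omega^F=8\,\Omega^P.
\label{EOm}
\ee
In particular, it is a symplectic immersion, up to the factor $8$.
\end{THEOREM}

\begin{proof}
The right-hand side of \eqref{bv} equals $\varphi_0+2\pi n+4\tr\arctan X(t)$, which is analytic in $(q,p)$. By the continuation principle it is enough to prove the boundary condition, \eqref{bv} and \eqref{EOm} on $\Pout$. Except for the last use of \eqref{OmP}, the argument is valid on all of $\Psc$.

\emph{The boundary condition.} Put $x=0$, take the polynomials of lemma \ref{L_poly} at time $t$, and let $\sigma=\eps\delta$. We have $Q_{\eps\delta}(1)=\ri\sigma w_0Q_{\eps\delta}(-1)$. Together with \eqref{Wcond} and \eqref{Rval}, this shows that $W_{\eps\delta}$ is of type $\sigma$. It is monic of degree $N+1$, and its constant term is $(-1)^nQ_{\eps\delta}(0)$. Also, $f_\sigma(0)=-(-1)^ne^{\ri\sigma\varphi/2}$. It follows that
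\be
 W_{\eps\delta}=kf_{-\sigma}-Q_{\eps\delta}(0)\,e^{-\ri\sigma\varphi/2}f_\sigma.
\ee
Indeed, the difference of the two sides is $k$ times a polynomial of type $-\sigma$ and of degree less than $N$. Comparing the coefficients of $k^N$ and of $k$, we find
\be
\begin{split}
 A_{-\sigma}&=2b_{\eps\delta}-e^{-\ri\eps\eta}-e^{-\delta\zeta}+e^{-\ri\eps\eta-\delta\zeta}\,e^{-\ri\sigma\varphi/2},\\
 \tilde A_{\sigma}&=-2b_{\eps\delta}-e^{\ri\eps\eta}-e^{\delta\zeta}+e^{\ri\eps\eta+\delta\zeta}\,e^{-\ri\sigma\varphi/2}.
\end{split}
\label{coeff}
\ee
Their sum is
\be
 A_{-\sigma}+\tilde A_\sigma=2\cosh(\zeta+\ri\sigma\eta)e^{-\ri\sigma\varphi/2}-2\beta-2\cosh\zeta.
\ee
Subtracting the cases $\sigma=\pm$ and using \eqref{AA}, we obtain
\be
 \varphi_x=-2\im\big(\cosh(\zeta+\ri\eta)e^{-\ri\varphi/2}\big)=\cB'(\varphi).
\ee

\emph{The boundary value.} Now subtract the two equations \eqref{coeff}, and average over the two pairs $(\eps,\delta)$ with $\eps\delta=\sigma$. This gives $A_{-\sigma}-\tilde A_\sigma=2\sum_{\eps\delta=\sigma}b_{\eps\delta}$. By \eqref{AA} and \eqref{trace},
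\be
 \varphi_t(t,0)=4\tr\big(X(t)(1+X(t)^2)^{-1}D\big).
\ee
The left-hand side is real, and $2\dot X=D^*X+XD$. Taking the real part, we see that $\varphi_t(t,0)$ is the derivative of $4\tr\arctan X(t)$. So \eqref{bv} holds up to a constant.

To find the constant we turn to the asymptotics. By \eqref{T} and \eqref{Rval}, the exponentials in Hirota's formula \eqref{Hirota} are
\be
 Y_l=\varrho(c_l)\,\mu_l\,e^{ts_l-xc_l},\qquad
 Y_0=w_0e^{-x}\prod_{a=1}^n\coth^2\frac{\theta_a}{2},
\ee
where $Y_0$ belongs to the zero $k=1$ of $\chi_0$ and
\be
 \varrho(c)=\frac{c\,(c+1)}{(c+\beta)(c+\cosh\zeta)}>0.
\label{varrho}
\ee
Let $t\to\infty$. Near the line $x=t\tanh\theta_a$, the $Y_b$ with $b<a$ are exponentially large, and all other exponentials except $Y_a$ are exponentially small. Near the wall, $Y_1,\ldots,Y_n$ are large and $Y_{\bar1},\ldots,Y_{\bar n}$ are small. For $t\to-\infty$ the roles of $a$ and $\bar a$ are interchanged. Keeping the dominant terms of $\tau$ and comparing with \eqref{upm}, we find that $\varphi$ converges exponentially fast to the profiles \eqref{profile} with
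\be
 j=n,\qquad w=w_0,\qquad \gamma_a^\pm=\varrho(\cosh\theta_a)\,u_a^\pm.
\label{gamma}
\ee
The convergence holds in the energy norm, also for the derivatives with respect to the parameters. In particular, both sides of \eqref{bv} tend to $\varphi_0+2\pi\sum_a(1+\sgn u_a^+)$ as $t\to\infty$. This proves \eqref{bv}.

\emph{Energy and symplectic form.} Both are conserved, so they can be evaluated as $t\to\infty$. A single kink has energy $8\cosh\theta_a$, momentum $8\sinh\theta_a$ and initial position $\ln|\gamma_a^+|/\cosh\theta_a$. Therefore
\be
 E=E_0+8\sum_a\cosh\theta_a=E_0+4\tr L,\qquad
 \Omega^F=8\sum_a\dd\ln|\gamma_a^+|\wedge\dd\theta_a.
\ee
The factor $\varrho$ in \eqref{gamma} depends only on $\theta_a$, so \eqref{OmP} yields \eqref{EOm}.

Finally, a solution of the sine-Gordon equation is determined by the values of $\varphi$ and $\varphi_x$ on the line $x=0$, as one sees by treating $x$ as the time variable. Hence \eqref{bv} and the boundary condition show that the map intertwines the time evolutions.
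\end{proof}

The theorem is not restricted to scattering states. In the usual terminology, the non-real eigenvalues of $L$ describe breathers, and those on the unit circle describe breathers bound to the wall. For example, for $n=1$ the bounded orbits with $H<1$ give time-periodic fields.

\section{Scattering theory}
\label{S_scat}

\subsection{The scattering maps}
For $\theta_1>\ldots>\theta_n>0$ with $\theta_a\neq\zeta$, define
\be
\begin{split}
 \Delta_a(\theta)={}&-\sum_{b<a}\ln\coth\frac{\theta_b-\theta_a}{2}
 +\sum_{b>a}\ln\coth\frac{\theta_a-\theta_b}{2}
 +\sum_{b\neq a}\ln\coth\frac{\theta_a+\theta_b}{2}\\
 &+\half\ln\Big(1+\frac{\sin^2\eta}{\sinh^2\theta_a}\Big)
 +\half\ln\Big|1-\frac{\sinh^2\zeta}{\sinh^2\theta_a}\Big|.
\end{split}
\ee
Term by term, this is the hyperbolic counterpart of the phase shift found in \cite{P13}.

\begin{THEOREM}
\label{T_scat}
The correspondence of theorem \ref{T_corr} is a bijection between the trajectories through $\Psc$ and the solutions of \eqref{SG}, \eqref{GZ} that are pure as $t\to-\infty$ with a profile of $n$ kinks satisfying $j=n$, $w=w_0$ and $\theta_a\neq\zeta$. Every such profile occurs exactly once. All these solutions are also pure as $t\to\infty$, with the same rapidities. The scattering maps of the particles and of the field are given by
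\be
 u_a^+u_a^-=\sgn(\zeta-\theta_a)\,e^{2\Delta_a(\theta)},\qquad
 \gamma_a^+\gamma_a^-=\varrho(\cosh\theta_a)^2\,u_a^+u_a^-.
\label{Smap}
\ee
\end{THEOREM}

\begin{proof}
By \eqref{gamma}, a trajectory through $\Psc$ gives a field that is pure at both ends. Its incoming profile determines $(\theta,u^-)$, and these data determine the trajectory by the uniqueness in \eqref{free}.

Conversely, take any incoming profile as in the statement, and define $u^-$ by \eqref{gamma}. The solution with the asymptotics \eqref{free} lies in $\Psc$, and its field has the given profile. By lemma \ref{L_unique} with $r=0$, no other solution has this profile.

By \eqref{dual} and \eqref{T} we have $\mu_a\mu_{\bar a}=(\alpha^2/s_a^2-1)|\hat z_a|^2$, while \eqref{zhat} gives
\be
 |\hat z_a|^2=\Big(1+\frac{\sin^2\eta}{s_a^2}\Big)\prod_{b\neq a}\coth^2\frac{\theta_a-\theta_b}{2}\coth^2\frac{\theta_a+\theta_b}{2}.
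\ee
Now \eqref{Smap} follows from \eqref{upm} and \eqref{gamma}.
\end{proof}

Thus both scattering maps factorize into two-body and one-body contributions, with the same two-body terms. For $n=1$, the second formula in \eqref{Smap} is the reflection law found in \cite{SSW}. A kink changes its type when $\theta_a>\zeta$. In the particle picture this is a passage over a barrier, since for $n=1$ the supremum of $|z_1|$ is $\cosh\zeta$.

\subsection{Other boundary potentials}
A correspondence of the above kind forces the kinks to reflect elastically. Numerical work \cite{ADP} shows radiation for non-integrable Robin conditions. The arguments of \cite{GZ, Mac} single out \eqref{GZ} by assuming higher conservation laws. The next theorem assumes only the existence of one elastic solution.

\begin{THEOREM}
\label{T_rigid}
Let $\cB$ be an arbitrary smooth function. Suppose that \eqref{SG} has a solution $\varphi$ which is pure as $t\to\pm\infty$, both profiles having one kink of the same rapidity $\theta$, where $\sinh\theta>2$. Then $\varphi(\bR,0)$ is an interval of positive length, on which $\cB$ is a linear combination of $1$, $\cos(\varphi/2)$ and $\sin(\varphi/2)$. If $\cB$ is real analytic, it has this form everywhere.
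\end{THEOREM}

\begin{proof}
Let $(w^\pm,\gamma^\pm)$ be the parameters of the two profiles. The integer $j$ is the same for both, because the value at $x=\infty$ is conserved. Put $c=\cosh\theta$, $s=\sinh\theta$ and $m=\tanh^2(\theta/2)$. Let $\varphi^\pm=2\pi j+4\arg\tau$ be the three-soliton solutions \eqref{Hirota} with
\be
 Y_1=\gamma^+e^{ts-xc},\qquad Y_2=\gamma^-e^{-ts-xc},\qquad Y_0=m^{-1}w^\pm e^{-x}.
\ee
As $t\to\pm\infty$, the field $\varphi^\pm$ has the same profile as $\varphi$. Its boundary defect $r$ is $O(e^{-s|t|})$, and so is $\dot r$. Fix $\varkappa$ with $2<\varkappa<s$. By lemma \ref{L_unique},
\be
 \|\varphi(t)-\varphi^\pm(t)\|\lesssim e^{-\varkappa|t|}\qquad(\pm t\geq0).
\ee

Each difference $u=\varphi-\varphi^\pm$ solves $u_{tt}-u_{xx}+Vu=0$ with $|V|\leq1$. So the density $e=(u_t^2+u_x^2+u^2)/2$ obeys
\be
 |\partial_te-\partial_x(u_tu_x)|\leq2e,\qquad |\partial_xe-\partial_t(u_tu_x)|\leq2e.
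\label{two}
\ee
Integrate the first inequality over the domain of dependence between the times $t$ and $t\pm x$. This gives
\be
 \int_x^\infty e(t,x')\,\dd x'\lesssim e^{2(1-\varkappa)x-2\varkappa|t|}\qquad(\pm t\geq0).
\label{tail}
\ee
At $t=0$ it follows that $\varphi^+-\varphi^-=o(e^{-x})$, and hence $w^+=w^-$. Thus $\varphi^+=\varphi^-$, and \eqref{tail} holds for a single function $u$ and all $t$.

Now let $\mathcal{E}(x)=\int_\bR e(t,x)\,\dd t$. The second inequality in \eqref{two} gives $\mathcal{E}(x')\geq e^{2(x-x')}\mathcal{E}(x)$ for $x'\geq x$. On the other hand, \eqref{tail} gives $\int_x^\infty\mathcal{E}\lesssim e^{2(1-\varkappa)x}$. Since $\varkappa>2$, we conclude that $\mathcal{E}=0$. So $\varphi$ is the three-soliton solution.

It remains to find the boundary condition that this solution satisfies. At $x=0$ the quantities $Z=Y_0$ and $G=Y_1Y_2\tanh^2\theta$ are constant in time. With $S=Y_1+Y_2$ we have $\tau=\tau_0+S\tau_1$ and $\tau_x=\tau_0'+S\tau_1'$, where
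\be
\begin{aligned}
 \tau_0&=1+\ri Z-G(1+\ri m^2Z), & \tau_1&=\ri-mZ,\\
 \tau_0'&=-\ri Z+G\big(2c+\ri(2c+1)m^2Z\big),\quad & \tau_1'&=-\ri c+(c+1)mZ.
\end{aligned}
\ee
If $\varphi(t,0)$ were constant, then so would be $\varphi_x(t,0)$, and $\varphi$ would be static. Hence $\varphi(\bR,0)$ has positive length, and $\tau_0,\tau_1$ are linearly independent over $\bR$. Using $(c+1)m=c-1$, one checks that $\re(\tau_0'\overline{\tau_1})=\re(\tau_1'\overline{\tau_0})$. So the real linear map of $\bC$ that sends $\tau_0,\tau_1$ to $\tau_0',\tau_1'$ is symmetric. It therefore has the form $\tau\mapsto a\tau+b\bar\tau$ with $a\in\bR$ and $b\in\bC$. Consequently,
\be
 \cB'(\varphi)=\varphi_x=4\im(\tau_x/\tau)=4(-1)^j\im\big(be^{-\ri\varphi/2}\big)
\ee
along the wall, as claimed.
\end{proof}

\section{Discussion}
\label{S_disc}

Theorems \ref{T_corr} and \ref{T_scat} extend the Ruijsenaars--Schneider correspondence to the half-line, for the whole two-parameter family \eqref{GZ}. Theorem \ref{T_rigid} shows that among analytic boundary potentials no larger family can have elastic kinks. The relation to the duality of \cite{P12, P13} is direct: $X$ carries the particle positions, $L$ carries the soliton rapidities, and the field is obtained by passing from one eigenbasis to the other.

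One feature has no analogue on the line. The asymptotic positions of a kink and of its particle differ by the one-body factor $\varrho$ of \eqref{varrho}. The two scattering maps are therefore not equal in general, so a direct comparison of phase shifts does not reveal the correspondence. The particles become visible in the value of the field at the wall.

Several questions remain open. The Dirichlet condition is the limit $\zeta\to\infty$, which we have not treated. Formally, shifting $|q_a|$ by $\zeta$ leads to a Ruijsenaars--Schneider system with a Morse-type external field. We have proved bijectivity only in the scattering sector, and a global description of the breather sector in the manner of \cite{R94} would be desirable. The restriction $\sinh\theta>2$ in theorem \ref{T_rigid} comes from the crude estimates \eqref{two}, and we expect that it can be removed. Van Diejen's hyperbolic Hamiltonian also has two further boundary couplings, for which we know no field-theoretic interpretation. Finally, the dictionary \eqref{main} suggests comparing the quantum RSvD model with the reflection matrix of \cite{GZ}, beyond the non-relativistic limit studied in \cite{KS}.

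\end{document}
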